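\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[super,sort&compress]{natbib}
\usepackage{booktabs}
\usepackage[most]{tcolorbox}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mc}{\operatorname{mc}}

\title{Fault-pressure forecasts can be audited almost as tightly as computation allows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Injection limits in geological storage are often set by pressure at a distant fault, yet machine learning (ML) can supply only a range for the permeability in between. Recent proposals ask that such forecasts be auditable, but leave open what an audit can prove. We give a certificate, checked face by face in one pass over the grid, that bounds fault pressure for every transmissibility field in a prescribed band. It applies to steady and implicitly time-stepped flow on any two-point-flux grid, and the best certificate solves a convex program. For a band of relative half-width $\tau$, this certificate exceeds the true worst case $Y^*$ by at most a factor $e^{\kappa-1}(E/Y^*)^{1-1/\kappa}$. Here $\kappa=(1-\tau^2)^{-1/2}$, and $E/Y^*$ measures the attenuation between well and fault. The exponent is about $\tau^2/2$, whereas energy-norm bounds allow no exponent below one. We prove that no efficient algorithm improves the exponent by more than a constant factor unless $\mathrm{P}=\mathrm{NP}$, and that no other form of short evidence does so unless $\mathrm{NP}=\mathrm{coNP}$. The result is an operating envelope with proved limits on both violations and unnecessary restrictions.
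\end{abstract}

\section{Introduction: auditing a pressure limit under uncertainty}

\subsection{What makes fault pressure hard to certify}
A regulator who approves an injection rate needs evidence that pressure will stay below a limit in every geology still considered plausible. For steady pressure at a single injector this evidence is easy to supply, because the least permeable geology is the worst. A remote fault has no such ordering. Opening a flow path can carry pressure towards the fault or drain it away, depending on the rest of the reservoir. The dangerous geology may be open in some places and tight in others, so runs with uniformly high and uniformly low permeability can both miss it.

The fault also receives only a fraction of the pressure generated at the well. An error bound that is small compared with well pressure can therefore be much larger than the quantity being regulated.

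\subsection{Scope and contribution}
Menke et al.\cite{menke} argue that subsurface ML must be auditable before it informs decisions. Their checklist calls for adversarial stress tests, and their pressure-envelope benchmark scores limit violations together with regret from excessive caution. They do not give a method that controls either score.

We give such a method for the discretised pressure equation and determine how far it can be improved. The input is a band of transmissibilities, for example from a calibrated ML model. The output is a certificate that a third party can check without trusting or running the software that produced it. Our main results are an accuracy guarantee for this certificate (Theorem~\ref{thm:tight}) and a matching complexity barrier (Theorem~\ref{thm:hard}). To our knowledge, neither was previously known.

\subsection{From sampled scenarios to guaranteed bounds}
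Current digital twins select rates from simulated ensembles. Li et al.\cite{li}, for example, combine 128 multiphase realisations with a bootstrap. This gives statistical evidence under the sampled distribution, but does not bound pressure over a band.

Guaranteed bounds for uncertain coefficients have mainly used energy norms\cite{babuska,mali}. The following standard argument shows their limitation. Let $Y(c)=f^TA(c)^{-1}w$ be the steady response at a fault $f$ to a source $w$, with transmissibilities $a\le c\le b$. Polarisation and the monotonicity of $A(c)^{-1}$ give
\begin{equation}\label{eq:energy}
Y(c)\le \tfrac12\{Y(a)+Y(b)\}+\tfrac12\sqrt{D_wD_f},\qquad D_g=g^T\{A(a)^{-1}-A(b)^{-1}\}g .
\end{equation}
The last term can stay positive when a perfect seal separates well from fault. The ratio of this bound to the true worst case can thus grow in proportion to the attenuation.

Interval methods\cite{neumaier}, Lagrangian and semidefinite bounds\cite{angeris19,angeris22} and McCormick relaxations\cite{pokotylo} also give valid enclosures, and some may be tighter than ours on a particular model. We know of no a priori guarantee of their relative accuracy for remote pressure. Maximising $Y(c)$ is an instance of the diffusion design problem that Angeris et al.\cite{angeris20} treat heuristically. Sharp enclosure is NP-hard for general interval linear systems\cite{rohn}, but that result does not address matrices with Darcy structure.

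Several of our tools are classical. Exponential weights come from Davies's heat-kernel method\cite{davies}, and their convex--concave structure underlies the formulas of Donsker and Varadhan\cite{dv} and of Friedland and Karlin\cite{fk}. Splitting a quadratic form into $2\times2$ blocks is the factor-width-two construction\cite{boman}, and $\kappa^2$ is Kantorovich's constant. The hardness proof uses Gremban's double cover\cite{gremban} and the bilinear form of maximum cut used by Alon and Naor\cite{alon}. The new steps are a rule that turns the optimal certificate into an admissible geology, the analysis of that rule, and a reservoir in which every first-order sensitivity cancels.

\subsection{One model, three different settings}\label{sec:model}
Let $p_x$ be the pressure rise at node $x$ of a finite network. Each \emph{face} $e=xy$ has an unknown transmissibility $c_e\in[a_e,b_e]$, with $a_e>0$. Pressure satisfies
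\begin{equation}\label{eq:model}
A(c)p=w,\qquad A(c)=B+L(c),\qquad (L(c)p)_x=\sum_{e=xy}c_e(p_x-p_y).
\end{equation}
The matrix $B$ is known. We assume that its off-diagonal entries are non-positive, that $B+B^T$ is positive semidefinite, and that $A(a)+A(a)^T$ is positive definite. Every $A(c)$ is then a non-singular M-matrix, so $A(c)^{-1}\ge0$ entrywise\cite{berman}. Three settings satisfy these assumptions.
\begin{itemize}
\item \textbf{Steady flow.} The matrix $B$ is diagonal and records leakage and open boundaries, with a positive entry in each connected compartment.
\item \textbf{Transient flow.} Nodes are pairs $(i,k)$ of a cell and a backward-Euler step. With storage $\sigma_i>0$ and $p_{i,0}=0$, we have $(Bp)_{i,k}=\sigma_i(p_{i,k}-p_{i,k-1})$, plus any leakage. Then $p^TBp\ge\frac12\sum_{i,k}\sigma_i(p_{i,k}-p_{i,k-1})^2$. Each step has its own copy of each face, so transmissibility may vary in time.
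\item \textbf{Heat or solute transport.} Upwind advection in a known conservative flow adds to $B$ a matrix with non-negative row and column sums. The faces carry uncertain conduction or dispersion.
\end{itemize}

The vector $w\ge0$ contains the injection schedule and any initial overpressure. The vector $f\ge0$ selects or averages the nodes at which a limit applies. Define
\[
Y^*(w,f)=\max_{a\le c\le b}f^TA(c)^{-1}w,\qquad E=\sqrt{Y^*(w,w)\,Y^*(f,f)} .
\]
The scale $E$ is the geometric mean of the worst-case responses of source and fault to themselves. We call $E/Y^*$ the \emph{attenuation}. Finally, let $\tau<1$ bound every relative half-width $(b_e-a_e)/(b_e+a_e)$, and put
\[
\kappa=\frac1{\sqrt{1-\tau^2}},\qquad \beta=1-\frac1\kappa .
\]
Then $(a_e+b_e)/(2\sqrt{a_eb_e})\le\kappa$ on every face, and $\tau^2/2\le\beta\le\tau^2$.

\section{Four claims for auditable pressure envelopes}

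\noindent\textbf{Claim 1: safety can be checked face by face.} A \emph{link} $\ell$ is either a face, oriented arbitrarily, or a \emph{one-way link}: an ordered pair $(x,y)$ with $x\ne y$ and $h=-B_{xy}>0$. A \emph{certificate} assigns a number $\psi_x$ to each node and a \emph{charge} $r_{\ell x}$ to each end of each link. For a fixed link $(x,y)$ we write its charges as $r_x,r_y$ and set $\xi=\psi_x-\psi_y$. The certificate must pass three tests:
\begin{align}
&\text{faces, for $c=a_e$ and $c=b_e$:}&& c+r_x,\ c+r_y\ge0,\quad \sqrt{(c+r_x)(c+r_y)}\ge c\cosh\xi;\label{eq:face}\\
&\text{one-way links:}&& r_x,\ r_y\ge0,\quad 2\sqrt{r_xr_y}\ge he^{\xi};\label{eq:oneway}\\
&\text{nodes:}&& d_x:=B_{xx}-\sum_{\ell\ni x}r_{\ell x}>0.\label{eq:node}
\end{align}
Its \emph{value} is
\begin{equation}\label{eq:value}
\sum_x\frac{(e^{\psi_x}w_x+e^{-\psi_x}f_x)^2}{4d_x}.
\end{equation}
Let $U=U(w,f)$ be the infimum of the values of all certificates.

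The next lemma is stated for \emph{split solutions}, which we need later. A split solution is a vector $p$ together with, on each face $e=xy$, finitely many triples $(c^i,p^i_x,p^i_y)$. These must satisfy $c^i\in[a_e,b_e]$, $\sum_i(p^i_x)^2=p_x^2$ at both ends, and
\begin{equation}\label{eq:split}
p_x(Bp)_x+\sum_{e=xy}\sum_i c^ip^i_x(p^i_x-p^i_y)=w_xp_x\qquad\text{at every node.}
\end{equation}
A solution of \eqref{eq:model} is a split solution with one triple per face.

\begin{lemma}\label{lem:sound}
Every split solution satisfies $f^Tp\le U(w,f)$. In particular, $Y^*\le U$.
\end{lemma}

\begin{proof}
Take any certificate. Put $z_x=e^{\psi_x}p_x$ and $z^i_x=e^{\psi_x}p^i_x$, multiply \eqref{eq:split} by $e^{2\psi_x}$, and sum over nodes. Each triple contributes
\[
c^i\{(z^i_x)^2+(z^i_y)^2-2z^i_xz^i_y\cosh\xi\}\ge-r_x(z^i_x)^2-r_y(z^i_y)^2 .
\]
Indeed, \eqref{eq:face} says that the difference of the two sides is a positive semidefinite form at $c=a_e$ and $c=b_e$, and this form is affine in $c$. By \eqref{eq:oneway}, each one-way link contributes $-he^\xi z_xz_y\ge-r_xz_x^2-r_yz_y^2$. Hence $\sum d_xz_x^2\le\sum e^{\psi_x}w_xz_x$, and
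\[
f^Tp=\sum_xe^{-\psi_x}f_xz_x\le\sum_x\{(e^{\psi_x}w_x+e^{-\psi_x}f_x)z_x-d_xz_x^2\}.
\]
Maximising each term over $z_x$ gives \eqref{eq:value}.
\end{proof}

In the variables $\theta_x=e^{2\psi_x}$, every test is a rational inequality. An auditor can therefore work in exact arithmetic (Box 1).

\begin{tcolorbox}[title=Box 1: Checking a pressure certificate,colback=white,colframe=teal!80!black,fonttitle=\bfseries]
The operator submits the model, the band, the schedule $w$, weights $\theta_x>0$ and charges $r_{\ell x}$.
\begin{enumerate}
\item \textbf{Faces.} At both ends of each interval, confirm that $c+r_x>0$ and $4\theta_x\theta_y(c+r_x)(c+r_y)\ge c^2(\theta_x+\theta_y)^2$.
\item \textbf{One-way links.} Confirm that $r_x>0$ and $4\theta_yr_xr_y\ge h^2\theta_x$.
\item \textbf{Nodes.} Confirm that $d_x>0$.
\item \textbf{Limit.} Confirm that $\sum_x(\theta_xw_x+f_x)^2/(4\theta_xd_x)$ does not exceed the permitted pressure rise.
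\end{enumerate}
The number of operations is linear in the size of the network. No flow equation is solved.
\end{tcolorbox}

\medskip
\noindent\textbf{Claim 2: the best certificate loses only at second order in the band width.} The guarantee below involves the grid, the number of time steps and the contrast between rock types only through $E/Y^*$.

\begin{theorem}\label{thm:tight}
For every model of Section~\ref{sec:model},
\begin{equation}\label{eq:main}
Y^*\le U\le e^{\kappa-1}E^{\beta}(Y^*)^{1-\beta}.
\end{equation}
If $B$ is diagonal, the factor $e^{\kappa-1}$ can be replaced by $e^\beta$. If $w,f>0$, an optimal certificate exists, and its Lagrange multipliers give a field $c^*$ in the band with
\begin{equation}\label{eq:witness}
f^TA(c^*)^{-1}w\ge U\left(\frac{U}{e^\kappa E}\right)^{\kappa-1}.
\end{equation}
For rational data with $Y^*>0$, a certificate of value at most $(1+\eta)U$ can be found in time polynomial in the input length and $\log(1/\eta)$.
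\end{theorem}

\begin{proof}
The quantities $Y^*$ and $E$ are continuous in $(w,f)$, and $U$ is non-decreasing in each entry of $w$ and $f$. It therefore suffices to prove \eqref{eq:main} for $w,f>0$, which we assume.

\smallskip
\emph{Step 1: the convex program.} Each term of \eqref{eq:value} is the square of a non-negative convex function divided by a positive affine function, so it is convex. The tests are convex constraints because geometric means are concave.

To obtain a feasible point, let $G=\frac12\{A(a)+A(a)^T\}$ and $\phi=G^{-1}\one>0$. Take $\psi=0$. At an end $x$ of a link with other end $y$, set $r_x=a_e(\phi_y/\phi_x-1)$ for a face and $r_x=h\phi_y/(2\phi_x)$ for a one-way link. On a face, $r_x+r_y\ge0$ and
\[
(c+r_x)(c+r_y)=c^2+(c-a_e)(r_x+r_y)\ge c^2 .
\]
Test \eqref{eq:oneway} holds with equality, and $d_x=(G\phi)_x/\phi_x>0$. Raising every charge slightly gives a strictly feasible point, of value $U_0$ say.

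Now consider certificates of value at most $2U_0$. Face charges are at least $-a_e$ and other charges are non-negative, so $d_x\le A(a)_{xx}$. From \eqref{eq:value},
\[
d_x\ge\frac{w_xf_x}{2U_0},\qquad e^{2\psi_x}\le\frac{8d_xU_0}{w_x^2},\qquad e^{-2\psi_x}\le\frac{8d_xU_0}{f_x^2}.
\]
Since $d_x>0$, the charges are also bounded above. This set of certificates is compact, so a minimiser exists. The constraint functions are differentiable there, and strict feasibility gives the Karush--Kuhn--Tucker conditions\cite{boyd}.

For rational data, all these bounds, the radius of an interior ball and the lower bound $U\ge\sum w_xf_x/A(a)_{xx}$ are at most exponentially large or small in a polynomial of the input length. The ellipsoid method\cite{gls} then gives the stated running time. Zero entries of $w$ or $f$ can be raised by an amount of polynomial bit length. This changes the value negligibly: scaling $\psi$-weights and charges from the same bounded region is unnecessary for \eqref{eq:main}, and the following argument controls $U$ itself. Given certificates for the pairs $(w,f)$ and $(\one,\one)$, add their node weights $\theta$, their weighted charges $\theta_xr_{\ell x}$ and their weighted margins $\theta_xd_x$, after multiplying the second set by $t>0$. The tests are positive semidefiniteness conditions that are linear in these variables, so the sum is a certificate. Take the second certificate to be the feasible point above, with margins $d^0_x$. The inequality $(\alpha+\alpha')^2/(D+D')\le\alpha^2/D+\alpha'^2/D'$ then bounds the value for the data $(w,f+\nu\one)$ by the first value plus $\sum_x(tw_x+\nu)^2/(4td^0_x)$. With $t=\nu$, the increase is $\nu\sum_x(w_x+1)^2/(4d_x^0)$. Transposition, described in Step 5, gives the same control for $w$. Since $Y^*>0$ implies $U\ge f^TA(a)^{-1}w>0$, a rational number of polynomial length, a suitable $\nu$ has polynomial length too.

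\smallskip
\emph{Step 2: optimality conditions.} At a minimiser, define
\[
z_x=\frac{e^{\psi_x}w_x+e^{-\psi_x}f_x}{2d_x}>0,\qquad u_x=z_xe^{-\psi_x},\qquad v_x=z_xe^{\psi_x}.
\]
Then $U=\sum d_xz_x^2$. The derivative of \eqref{eq:value} is $z_x^2$ with respect to $r_{\ell x}$, and $w_xv_x-f_xu_x$ with respect to $\psi_x$. Write $S=\sinh\xi$ and $C=\cosh\xi$ on each link.

On a face, let $2cC\mu_c$ be the multiplier of the test at $c\in\{a_e,b_e\}$. Thus $\mu_c\ge0$, and $(c+r_x)(c+r_y)=c^2C^2$ whenever $\mu_c>0$. Stationarity in the charges gives the first two equations below, and the third defines $j$:
\begin{equation}\label{eq:kktface}
z_x^2=\sum_c\mu_c(c+r_y),\qquad z_y^2=\sum_c\mu_c(c+r_x),\qquad j=2SC\sum_c\mu_cc^2 .
\end{equation}
On a one-way link, stationarity makes the multiplier equal to $z_xz_y$, so the test is an equality and
\begin{equation}\label{eq:kktone}
j:=he^\xi z_xz_y=2r_xz_x^2=2r_yz_y^2 .
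\end{equation}
Let $(\operatorname{div}j)_x$ be the sum of $j_\ell$ over links with first end $x$, minus the sum over links with second end $x$. Stationarity in $\psi$ and the definition of $z$ give
\begin{equation}\label{eq:div}
f_xu_x-w_xv_x=(\operatorname{div}j)_x,\qquad f_xu_x+w_xv_x=2d_xz_x^2 .
\end{equation}
Summing over nodes shows that $f^Tu=w^Tv=U$.

\smallskip
\emph{Step 3: choosing one transmissibility per face.} On each face take the root-mean-square value
\begin{equation}\label{eq:round}
c^*=\Big(\sum_c\mu_cc^2\Big/\sum_c\mu_c\Big)^{1/2}\in[a_e,b_e].
\end{equation}
For real $\xi'$, put $Q_\ell(\xi')=c^*(z_x^2+z_y^2-2z_xz_y\cosh\xi')$ on a face and $Q_\ell(\xi')=-hz_xz_ye^{\xi'}$ on a one-way link. Put $V_\ell=j\xi-r_xz_x^2-r_yz_y^2$. We show that
\begin{equation}\label{eq:link}
Q_\ell(\xi')+j(\xi'-\xi)+r_xz_x^2+r_yz_y^2\le\Delta_\ell\qquad\text{for all }\xi',
\end{equation}
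with $\Delta_\ell=0$ on one-way links and $0\le\Delta_\ell\le(\kappa-1)V_\ell$ on faces.

On a one-way link, \eqref{eq:kktone} turns the left side into $j\{1+(\xi'-\xi)-e^{\xi'-\xi}\}\le0$.

On a face, write $a,b$ for the endpoints. All terms scale with $\mu$, so we may normalise $\sum\mu_c=1$. Suppose first that only one multiplier is positive, at $c$; this includes $a=b$. Then $c^*=c$, $z_xz_y=cC$, and the left side equals
\[
2c^2C\{C+S(\xi'-\xi)-\cosh\xi'\}\le0
\]
by convexity of $\cosh$. Taking $\xi'=0$ shows that $V_\ell\ge c(z_x-z_y)^2\ge0$. We may take $\Delta_\ell=0$.

Suppose next that both multipliers are positive. Then $c^2S^2=c(r_x+r_y)+r_xr_y$ at $c=a$ and $c=b$, so
\[
r_x+r_y=(a+b)S^2,\qquad r_xr_y=-abS^2 .
\]
Let $m_k=\sum\mu_cc^k$ and $t=m_1/c^*\le1$. Note that $m_2=(c^*)^2$ and $(a+b)m_1=m_2+ab$. From \eqref{eq:kktface},
\begin{align*}
z_x^2+z_y^2&=2m_1+(a+b)S^2, & z_x^2z_y^2&=m_2(t^2+S^2),\\
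r_xz_x^2+r_yz_y^2&=(m_2-ab)S^2, & j&=2m_2SC .
\end{align*}
The left side of \eqref{eq:link} is therefore
\[
\Big(\frac1t-1\Big)(m_2+ab)S^2+2m_2\Big[t+S^2+SC(\xi'-\xi)-\sqrt{t^2+S^2}\,\cosh\xi'\Big].
\]
The square bracket is non-positive. To see this, reverse the signs of $\xi$ and $\xi'$ if necessary so that $\xi\ge0$. The Cauchy--Schwarz inequality and the convexity of $\sinh$ on $[0,\infty)$ then give
\[
\sqrt{t^2+S^2}\,\cosh\xi'\ge t+S\sinh|\xi'|\ge t+S^2+SC(\xi'-\xi).
\]
We may thus take $\Delta_\ell=(1/t-1)(m_2+ab)S^2$. Since $SC\xi\ge S^2$, we have $V_\ell\ge(m_2+ab)S^2$. Also
\[
\frac1t=\frac{c^*(a+b)}{(c^*)^2+ab}\le\frac{a+b}{2\sqrt{ab}}\le\kappa .
\]
Hence $\Delta_\ell\le(\kappa-1)V_\ell$, as required.

\smallskip
\emph{Step 4: the chosen geology has high fault pressure.} Let $p=A(c^*)^{-1}w>0$, and write $p_x=u_xe^{-\zeta_x}$. Multiply the equation at $x$ by $v_xe^{\zeta_x}=z_x^2/p_x$ and sum. With $\Delta=\sum\Delta_\ell$, equations \eqref{eq:link} and \eqref{eq:div} give
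\[
\sum_xw_xv_xe^{\zeta_x}=\sum_xB_{xx}z_x^2+\sum_\ell Q_\ell(\xi+\zeta_x-\zeta_y)\le U+\Delta-\sum_x(f_xu_x-w_xv_x)\zeta_x .
\]
The left side is at least $U+\sum w_xv_x\zeta_x$, so $\sum f_xu_x\zeta_x\le\Delta$. The weights $f_xu_x/U$ sum to one, and Jensen's inequality yields
\begin{equation}\label{eq:jensen}
f^Tp=\sum_xf_xu_xe^{-\zeta_x}\ge Ue^{-\Delta/U}.
\end{equation}

It remains to bound $\Delta$. By \eqref{eq:div}, the sum of $V_\ell$ over all links is $\sum(f_xu_x-w_xv_x)\psi_x+U-\sum B_{xx}z_x^2$. On one-way links, \eqref{eq:link} at $\xi'=0$ gives $V_\ell\ge-hz_xz_y$. Therefore
\[
\sum_{\text{faces}}V_\ell\le U-z^TBz+\sum_x(f_xu_x-w_xv_x)\psi_x .
\]
We have $z^TBz\ge0$. Because $e^{2\psi}=v/u$, Jensen's inequality also gives
\[
\sum f_xu_x\psi_x\le\frac U2\log\frac{f^Tv}{U},\qquad-\sum w_xv_x\psi_x\le\frac U2\log\frac{w^Tu}{U}.
\]
Consequently
\begin{equation}\label{eq:delta}
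\Delta\le(\kappa-1)\,U\left\{1+\log\frac{\sqrt{(w^Tu)(f^Tv)}}{U}\right\}.
\end{equation}

\smallskip
\emph{Step 5: the self-responses.} We show that $u$ is a split solution. On each face put $z^c_x=\sqrt{\mu_c(c+r_y)}$ and $z^c_y=\sqrt{\mu_c(c+r_x)}$. Then $\sum_c(z_x^c)^2=z_x^2$ at both ends, and $z^c_xz^c_y=\mu_ccC$. Subtracting the equations in \eqref{eq:div} gives
\[
w_xv_x=B_{xx}z_x^2-\sum_{\ell\ni x}\big(r_{\ell x}z_x^2\pm\tfrac12j_\ell\big),
\]
with the plus sign where $x$ is the first end. Reversing a face changes the signs of both $\xi$ and $j$, so we may take $x$ as its first end. Its term in the sum is then
\[
\sum_c\mu_c\{c^2C^2-c(c+r_y)+c^2SC\}=\sum_cc\,z^c_x(e^\xi z^c_y-z^c_x).
\]
The term of a one-way link is $he^\xi z_xz_y$ at its first end and zero at its second. Multiplying by $e^{-2\psi_x}$ gives \eqref{eq:split} for $u$, with triples $(c,\,z^c_xe^{-\psi_x},\,z^c_ye^{-\psi_y})$. Lemma~\ref{lem:sound}, applied with observation vector $w$, shows that $w^Tu\le U(w,w)$.

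The transposition $(B,w,f,\psi)\mapsto(B^T,f,w,-\psi)$ preserves the tests and the value, and exchanges $u$ and $v$. Hence $f^Tv\le U(f,f)$. With $\bar E=\sqrt{U(w,w)U(f,f)}$, inequalities \eqref{eq:jensen} and \eqref{eq:delta} become
\begin{equation}\label{eq:ebar}
f^TA(c^*)^{-1}w\ge U\left(\frac{U}{e\bar E}\right)^{\kappa-1}.
\end{equation}
Applying \eqref{eq:ebar} to the pair $(w,w)$ gives $U(w,w)\le e^{\kappa-1}Y^*(w,w)$, and likewise for $f$. Thus $\bar E\le e^{\kappa-1}E$, which proves \eqref{eq:witness}. Since the left side of \eqref{eq:witness} is at most $Y^*$, rearranging gives \eqref{eq:main}.

If $B$ is diagonal, use $\phi=A(a)^{-1}w$ in Step 1. Then $d_x=w_x/\phi_x$, and the value for the pair $(w,w)$ is $w^T\phi\le Y^*(w,w)$. The same holds for $f$, so $\bar E=E$ and \eqref{eq:ebar} gives the factor $e^\beta$.
\end{proof}

The proof also shows that $U=Y^*$ whenever no face has two positive multipliers. Table~\ref{tab:factor} evaluates the general guarantee.

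\begin{table}[htbp]
\centering\small
\caption{Upper bound on $U/Y^*$ from \eqref{eq:main}, rounded up, when each transmissibility lies between $1/M$ and $M$ times its nominal value. Here $\kappa=(M+1/M)/2$.}
\label{tab:factor}
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Band factor $M$} & \textbf{Exponent $\beta$} & \textbf{Attenuation 10} & \textbf{Attenuation 1000}\\
\midrule
1.1 & 0.0045 & 1.02 & 1.04\\
1.25 & 0.024 & 1.09 & 1.22\\
1.5 & 0.077 & 1.30 & 1.85\\
2 & 0.2 & 2.04 & 5.12\\
3 & 0.4 & 4.90 & 30.9\\
\bottomrule
\end{tabular}
\end{table}

\medskip
\noindent\textbf{Claim 3: no efficient audit achieves a much smaller exponent.} Theorem~\ref{thm:tight} has exponent $\beta\le\tau^2$. This order is unavoidable, even for steady flow from one well to one fault cell.

\begin{theorem}\label{thm:hard}
There is an absolute constant $c_0>0$ with the following property. Fix a rational $\tau\in(0,1)$ and any $\Lambda\ge1$. Consider steady models with relative half-widths at most $\tau$, in which $w$ and $f$ are coordinate vectors, and put $\hat Y=\Lambda E^{c_0\tau^2}(Y^*)^{1-c_0\tau^2}$.
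\begin{enumerate}
\item[(a)] Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm always returns a number in $[Y^*,\hat Y]$.
\item[(b)] Unless $\mathrm{NP}=\mathrm{coNP}$, no sound polynomial-time verifier has polynomial-length proofs of the statement ``$Y^*\le P$'' for all such models and all rational $P\ge\hat Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the following consequence of the PCP theorem\cite{py,almss}. There are constants $D$ and $\eta>0$ such that, given an integer $m$ and a graph of maximum degree at most $D$, it is NP-hard to distinguish $\mc\ge m$ from $\mc\le m-\eta n$. Here $\mc$ is the size of the maximum cut, the graph has vertex set $V$, edge set $F$ and no isolated vertices, and $n=|V|+|F|$.

Let $N$ be the signed $F\times V$ incidence matrix. A bilinear form attains its maximum over a box at a corner, so
\begin{equation}\label{eq:cut}
\max_{\|\delta\|_\infty\le s}\delta_F^TN\delta_V=2s^2\mc\qquad\text{for }\delta=(\delta_V,\delta_F)\in\mathbb R^n .
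\end{equation}
Let $J=\left(\begin{smallmatrix}0&N^T\\N&0\end{smallmatrix}\right)$, and let $|J|$ be its entrywise absolute value. Take a small rational $\varepsilon>0$, and set $\gamma=\varepsilon^2$ and $s=\varepsilon^2\tau$. Constants in $O(\cdot)$ depend only on $D$. Vector norms are Euclidean and matrix norms are operator norms. Define
\[
K_0=10I-\varepsilon J,\qquad\alpha^L=\tfrac1{13}K_0(\one_V-\gamma\one_F),\qquad\alpha^R=\tfrac1{13}K_0(\one_F-\gamma\one_V).
\]
For small $\varepsilon$, all entries of $\alpha^L$ and $\alpha^R$ lie in $(-1,1)$.

\smallskip
\emph{Step 1: the reservoir.} There are hub nodes $0,\dots,R$, and stage $k$ joins hubs $k-1$ and $k$. Each stage has $2n$ cells $(i,\pm)$, with $i\in V\cup F$, connected as follows.
\begin{itemize}
\item If $J_{ii'}\ne0$, a face of transmissibility $\varepsilon$ joins $(i,\pm)$ to $(i',\pm J_{ii'})$.
\item Cell $(i,\pm)$ meets the left hub with transmissibility $1\pm\alpha^L_i$ and the right hub with transmissibility $1\pm\alpha^R_i$.
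\item Positive leakage brings the sum of these coefficients at each cell to $8$.
\item A further face joins $(i,+)$ to $(i,-)$. Its transmissibility is $1+\delta_{k,i}$, with $|\delta_{k,i}|\le s$.
\end{itemize}
Only faces of the last kind are uncertain. The source is at hub $0$ and the fault is at hub $R$.

The internal matrix of stage $k$ acts as $8I-\varepsilon|J|$ on vectors that are even under exchange of signs. On odd vectors it acts as $K=K_0+2\operatorname{diag}\delta_k$. Eliminating the stage cells leaves a symmetric tridiagonal matrix $H$ on the hubs, with $H_{k-1,k}=-T_k$ and
\begin{equation}\label{eq:T}
T_k=2\,\one^T(8I-\varepsilon|J|)^{-1}\one+2(\alpha^L)^TK^{-1}\alpha^R=\tfrac n4\{1+O(\varepsilon)\}.
\end{equation}
Each stage adds to the diagonal entry of an adjacent hub a number in $[0,2n]$. This number is $2n$ minus the middle expression of \eqref{eq:T}, with that hub's vector $\alpha$ in both places.

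Let $T^0$ be the value of $T_k$ at $\delta=0$. Choose the hub leakages so that, at $\delta=0$, the diagonal of $H$ is $T^0(\gamma+1/\gamma)$ at interior hubs and $T^0/\gamma$ at the two ends. These leakages are positive because $T^0/\gamma>4n$ for small $\varepsilon$. Direct substitution gives
\begin{equation}\label{eq:nominal}
(H^{-1})_{kk'}=\frac{\gamma^{|k-k'|+1}}{T^0(1-\gamma^2)}\qquad\text{at }\delta=0 .
\end{equation}
Throughout the band, diagonal dominance gives $\|H^{-1}\|=O(\gamma/n)$. The fault pressure is $Y(\delta)=\prod_kT_k/\det H$.

\smallskip
\emph{Step 2: first-order terms vanish.} By \eqref{eq:nominal}, the nominal pressure $u$ falls by a factor $\gamma$ from each hub to the next. Its odd part in any stage is therefore proportional to
\[
K_0^{-1}(\alpha^L+\gamma\alpha^R)=\tfrac1{13}(1-\gamma^2)\one_V .
\]
Similarly, the pressure $v$ produced by a source at the fault has odd part proportional to $\one_F$. The derivative of $Y$ with respect to $\delta_{k,i}$ is $-(u_{i,+}-u_{i,-})(v_{i,+}-v_{i,-})$. One of the two factors is always zero, so $\nabla Y(0)=0$.

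\smallskip
\emph{Step 3: second-order terms encode the cut.} Differentiate along the segment $t\delta$, for $0\le t\le1$. In stage $k$, let $Z=\operatorname{diag}\delta_k$, $K=K_0+2tZ$ and $x^{L},x^{R}=K^{-1}\alpha^{L},K^{-1}\alpha^{R}$. Since $s\le\varepsilon^2$,
\[
x^L=\tfrac1{13}\one_V+O(\varepsilon^2\sqrt n),\qquad x^R=\tfrac1{13}\one_F+O(\varepsilon^2\sqrt n),\qquad K^{-1}=\tfrac1{10}I+\tfrac{\varepsilon}{100}J+O(\varepsilon^2).
\]
The vectors $\one_V$ and $\one_F$ have disjoint supports, so
\begin{align*}
T_k'&=-4(x^L)^TZx^R=O(\varepsilon^2sn),\\
T_k''&=16(x^L)^TZK^{-1}Zx^R=\tfrac{16}{16900}\,\varepsilon\,\delta_{k,F}^TN\delta_{k,V}+O(\varepsilon^2s^2n).
\end{align*}
The same derivative formulas give $\|H'\|=O(sn)$ and $\|H''\|=O(s^2n)$. Hence
\[
(\log\det H)''=\tr(H^{-1}H'')-\tr\{(H^{-1}H')^2\}=O(R\varepsilon^2s^2).
\]
Taylor's formula, Step 2 and \eqref{eq:T} now give, uniformly in the band,
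\[
\log\frac{Y(\delta)}{Y(0)}=\frac{32\,\varepsilon}{16900\,n}\sum_{k=1}^R\delta_{k,F}^TN\delta_{k,V}+O(R\varepsilon^2s^2).
\]
Maximising with \eqref{eq:cut}, and writing $\lambda=16/4225$, we obtain
\begin{equation}\label{eq:gap}
\log\frac{Y^*}{Y(0)}=\lambda R\varepsilon s^2\left\{\frac{\mc}{n}+O(\varepsilon)\right\}.
\end{equation}

\smallskip
\emph{Step 4: the gap.} We have $E=O(\gamma/n)$ and $Y^*\ge Y(0)$. By \eqref{eq:nominal}, $E/Y^*=O(\gamma^{-R})$, which is at most $\varepsilon^{-4R}$ for small $\varepsilon$. Fix $\varepsilon$ so that the preceding estimates hold and the $O(\varepsilon)$ term in \eqref{eq:gap} is at most $\eta/4$ in absolute value. Put
\[
g=\lambda\eta\varepsilon^5\tau^2R,\qquad c_0=\frac{\lambda\eta\varepsilon^5}{32\log(1/\varepsilon)},\qquad y=\log Y(0)+\lambda R\varepsilon s^2\frac mn .
\]
Choose the constant $R$ so large that $\log\Lambda\le g/8$. Then $\log(\hat Y/Y^*)\le g/4$. If $\mc\ge m$, equation \eqref{eq:gap} gives $\log Y^*\ge y-g/4$. If $\mc\le m-\eta n$, it gives $\log\hat Y\le y-g/2$.

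The reservoir, and a rational $P$ with $y-g/2<\log P<y-g/4$, can be computed in polynomial time. An algorithm as in (a) would decide the cut problem by comparing its output with $P$. A verifier as in (b) would provide short proofs for all instances with a small cut and for none with a large cut, placing $\mathrm{coNP}$ inside $\mathrm{NP}$.
\end{proof}

Since $E\ge Y^*$ in steady flow, even a constant-factor approximation of $Y^*$ is NP-hard, however narrow the fixed band. Part (b) concerns evidence rather than search. Unless $\mathrm{NP}=\mathrm{coNP}$, every efficient and sound audit must reject some rates that are safe by the margin $\hat Y/Y^*$, however much computation went into training the model or preparing the submission.

\medskip
\noindent\textbf{Claim 4: both benchmark scores can be bounded in advance.} Let $w(q)=w_0+qw_1$, where $w_0\ge0$ describes past injection and $w_1\ge0$ describes a unit rate over the next period. Impose limits $f_k^Tp\le P_k$, with $P_k>0$, at any places and time steps, including steps after shut-in. \emph{Accept} a rate $q\ge0$ if $U(w(q),f_k)\le P_k$ for all $k$.

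\begin{corollary}\label{cor:envelope}
\begin{enumerate}
\item[(a)] Suppose that, with probability at least $1-\alpha$, the true transmissibilities lie in the band under every schedule considered. Then the probability that any accepted rate violates any limit is at most $\alpha$.
\item[(b)] If $q$ is refused because of limit $k$, some field in the band produces
\[
f_k^Tp>P_k\left(\frac{P_k}{e^\kappa E_k}\right)^{\kappa-1},
\]
where $E_k$ is the scale $E$ for the pair $(w(q),f_k)$.
\item[(c)] Let $w_0=0$, and let $q^*$ be the largest rate that is safe throughout the band. Every rate up to $q^*/\Gamma$ is accepted, where $\Gamma=\max_ke^{\kappa-1}(E_k/Y^*_k)^\beta$ over the limits with $Y^*_k>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
On the event in (a), Lemma~\ref{lem:sound} applies to all rates and limits at once. For (b), rearrange \eqref{eq:main} and use $U>P_k$. For (c), $E_k$ and $Y^*_k$ are both proportional to $q$, so $\Gamma$ does not depend on $q$. Inequality \eqref{eq:main} gives $U(w(q),f_k)\le\Gamma Y^*_k\le\Gamma P_kq/q^*$.
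\end{proof}

\section{Applications where the certificate changes practice}

\subsection{Pressure envelopes from ML outputs}
Corollary~\ref{cor:envelope} gives a baseline for the benchmark of Menke et al.\cite{menke} Calibration is needed only once, for the band. Split conformal prediction with the largest cellwise error as its score is one option when calibration fields and the site are exchangeable\cite{angelopoulos}. The resulting coverage is marginal, but it carries over to all schedules together. An optimiser may therefore search the accepted set freely without increasing the risk.

ML can also propose the certificate. A poor proposal either fails Box 1 or yields a loose bound, and it cannot cause an unsafe rate to be accepted within the model.

\subsection{Stress tests and two-phase flow}
Formula \eqref{eq:round} supplies an adversarial scenario with a proved level of severity. One simulation of this scenario gives a lower bound on $Y^*$, and the certificate gives an upper bound. Reporting both shows the actual gap for the site.

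In two-phase flow without buoyancy or capillarity, and with fixed storage, each coefficient of the pressure equation is a rock transmissibility multiplied by a total mobility. If the band includes the full range of mobility, the certificate holds for every saturation history, including hysteretic ones. Further terms can be included through a non-negative upper bound on their contribution to $w$, because $A(c)^{-1}\ge0$. The accuracy guarantee then refers to that enlarged source.

\section{A near-term agenda for the remaining gaps}

\subsection{Limits of the model}
The results concern a discrete pressure equation with known storage. They do not cover discretisation error or poroelastic stress transfer, and they cannot show that the band contains the truth. A band also ignores correlations between faces and between time steps. Its worst case may lie well above a Bayesian quantile, or above the worst case for a rock that does not change with time. Our bounds on over-conservatism are relative to the band.

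\subsection{Limits of the guarantees}
Table~\ref{tab:factor} is strongest for bands within a factor of about two. For wider bands the certificate remains valid, but its accuracy is better judged from the scenario \eqref{eq:round}. The two theorems determine the best exponent only up to a constant factor, and the constant $c_0$ in our proof is very small. The hard reservoirs are artificial networks, so regular grids with smooth coefficients may admit tighter audits. We have not tested the method numerically.

\section{Conclusions and next steps}
For transmissibilities known to within a relative half-width $\tau$, the unavoidable cost of an efficient fault-pressure audit is the attenuation raised to a power of order $\tau^2$. A convex program attains this order, its output can be checked locally, and its multipliers identify a geology close to the worst case. Under standard complexity assumptions, no algorithm or evidence format attains a smaller order.

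The next step is to run the certificate and its scenario on an open reference case and compare the accepted rates with ensemble-based rates. The main theoretical questions are the sharp constant in the exponent and the extension to uncertain storage.

\section*{Data and code availability}
This work is theoretical and uses no data or code.

\end{document}
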